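\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tr}{\mathrm{tr}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[prop]{Assumption}

\begin{document}
\title[Local controllability of reaction-diffusion systems]{A short proof of the local controllability of reaction-diffusion systems around stationary states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kévin Le Balc'h proved that the reaction-diffusion system of a reversible reaction between $n$ species can be driven, in any time and by $m<n$ localized bounded controls, to a nondegenerate stationary state, from all nearby bounded data with the right masses. We give a short proof of this theorem. A finite sum of eigenfunctions cancels the low frequencies of the linearized system. The same control, used in the nonlinear system, reduces an error of size $\delta$ in $L^\infty$ to size $\delta^{3/2}$ in time $O(1/|\log\delta|)$. Repeating this step proves the theorem, on a neighborhood of radius $e^{-C/T}$. The null-controllability of the linearized system is never used. Neither are a cascade form, an adjoint system, weighted spaces, maximal regularity or an inverse mapping theorem.
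\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The chemical model}
Let $n$ species $A_1,\dots,A_n$ take part in the reversible reaction
\[
\alpha_1A_1+\dots+\alpha_nA_n\rightleftharpoons\beta_1A_1+\dots+\beta_nA_n,
\]
where $\alpha_i,\beta_i$ are nonnegative integers and $\gamma_i:=\beta_i-\alpha_i\neq0$ for all $i$. The species diffuse, with coefficients $d_i>0$, in a bounded connected open set $\Omega\subset\R^N$ of class $C^2$, $N\geq1$. With
\[
D:=\operatorname{diag}(d_1,\dots,d_n),\qquad
\gamma:=(\gamma_1,\dots,\gamma_n)^{\tr},\qquad
R(U):=\prod_{i=1}^nu_i^{\alpha_i}-\prod_{i=1}^nu_i^{\beta_i},
\]
mass action kinetics gives the equation $\partial_tU-D\Delta U=R(U)\gamma$ for the vector of concentrations $U=(u_1,\dots,u_n)^{\tr}$.

\subsection{Control problem}
Fix a nonempty open set $\omega\subset\Omega$ in which $m$ of the species, $1\leq m<n$, can be supplied or withdrawn. We number these species first and let $B$ be the $n\times m$ matrix whose columns are the first $m$ vectors of the canonical basis $(\varepsilon_1,\dots,\varepsilon_n)$ of $\R^n$. The control system is
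\begin{equation}\label{NLU}\tag{NL-U}
\left\{\begin{array}{ll}
\partial_tU-D\Delta U=R(U)\gamma+BH1_\omega&\text{in }Q_T:=(0,T)\times\Omega,\\
\partial_\nu U=0&\text{on }(0,T)\times\partial\Omega,\\
U(0)=U_0&\text{in }\Omega.
\end{array}\right.
\end{equation}
Let $U^*\in[0,+\infty)^n$ satisfy $R(U^*)=0$. Given $U_0$ close to $U^*$ in $L^\infty(\Omega)^n$, one looks for $H\in L^\infty(Q_T)^m$ such that $U(T)=U^*$. Kévin Le Balc'h solved this problem in \cite{LB} under two algebraic assumptions. Our purpose is a simpler proof of his result, which is restated as Theorem~\ref{main} below.

\subsection{Bibliographical comments}

\subsubsection{Linear results}
Gilles Lebeau and Luc Robbiano \cite{LR} control the heat equation by alternately cancelling the low frequencies and letting the high ones decay. The cost of the first operation is measured by a spectral inequality, stated by David Jerison and Gilles Lebeau \cite{JL}. For systems with constant coefficients, Farid Ammar-Khodja, Assia Benabdallah, Cédric Dupaix and Manuel González-Burgos \cite{ABDG} characterized null-controllability by a Kalman condition at each eigenvalue of the Laplacian. Pierre Lissy and Enrique Zuazua \cite{LZ} combined the spectral inequality with a polynomial bound on the cost of each mode. This idea is used in \cite{LB}, and we use it too. Our formula for the control of one mode is a classical one, found in Jean-Michel Coron's book \cite[Section 1.3]{C}. Kala Agbo Bidi, Thibault Liard and Pierre Lissy \cite[Lemma 2.7]{ALL} have already derived polynomial bounds from it, even for time-dependent systems.

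\subsubsection{Semilinear results}
The proof in \cite{LB} goes through the following stages.
\begin{enumerate}
\item A change of unknowns gives a cascade system with cross diffusion.
\item Duality and the Lebeau--Robbiano iteration give the null-controllability of its linearization in $L^2$, with cost $Ce^{C/T}$.
\item The source term method of Yuning Liu, Takéo Takahashi and Marius Tucsnak \cite{LTT}, a second iteration, gives a weighted observability inequality.
\item A penalized minimization and a bootstrap based on maximal $L^p$ regularity give bounded controls.
\item The source term method is run again, in $L^\infty$.
\item An inverse mapping theorem is applied in weighted spaces.
\end{enumerate}

The passage from a linear to a nonlinear system has since been shortened. One applies an exact null control of the linearization, which leaves a quadratic error, and starts again. Fatiha Alabau-Boussouira, Piermarco Cannarsa and Cristina Urbani \cite{ACU} argue in this way for bilinear controls, and Frédéric Marbach \cite{M} recasts the method of \cite{LTT} as a general time iteration. This route takes linear null-controllability with a cost estimate as its input. When that input comes from a spectral inequality, two iterations are therefore nested, as in Víctor Hernández-Santamaría's work on the Boussinesq system \cite{HS}. For \eqref{NLU}, the input would also be needed in a norm stronger than $L^2$.

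The closest precedent we know for a single iteration is due to Shengquan Xiang \cite{X}. He controls the two-dimensional Navier--Stokes equations by a sequence of low-frequency feedbacks with increasing cutoffs. His Lyapunov argument uses a control on every component and an $L^2$ energy estimate for the nonlinearity. Neither is available for \eqref{NLU}.

\subsection{Strategy of the proof}
Since the nonlinearity leaves a quadratic error in any case, there is no need to bring the linearized system exactly to zero. We perform just one Lebeau--Robbiano step, with frequency cutoff $\mu$ and duration $O(1/\mu)$. In the nonlinear system, it turns an error $\delta$ into at most
\[
\tfrac12e^{-b\mu}\delta+\tfrac12e^{b\mu}\delta^2,
\]
where $b$ is a constant. This equals $\delta^{3/2}$ when $\delta=e^{-2b\mu}$, so the durations of the successive steps form a geometric series. This one iteration replaces the three iterations and the inverse mapping theorem of \cite{LB}.

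Stage (4) disappears because each control is a finite sum of eigenfunctions, for which passing from $L^2$ to $L^\infty$ costs only a power of $\mu$. Stage (1) disappears because the coupling matrix has rank one, so that the Kalman condition can be checked in the original unknowns. The individual tools are known, and our contribution is this shorter way of combining them. Apart from textbook properties of the scalar heat equation, the only result we import is the scalar spectral inequality (Theorem~\ref{spectral}), which \cite{LB} imports as well.

\section{Trajectories and their basic properties}

\subsection{Notations}
We write $|\cdot|$ for Euclidean norms and the associated matrix norms, $\norm{\cdot}_2$ for the norm of $L^2(\Omega)$, and $\norm{f}_\infty$ for the essential supremum of $|f|$ over $\Omega$ or $Q_T$. Constants, denoted by $C$ when their value is unimportant, depend only on $\Omega,\omega,m,D,\alpha,\beta,U^*$.

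Let $(e_k)_{k\geq0}$ be an orthonormal basis of $L^2(\Omega)$ made of Neumann eigenfunctions, $-\Delta e_k=\lambda_ke_k$. As $\Omega$ is connected, $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ and $e_0$ is constant. We set
\[
E_\mu:=\operatorname{span}\{e_k\ ;\ \lambda_k\leq\mu^2\}
\]
and denote by $\Pi_\mu$ the orthogonal projection onto $E_\mu$, acting componentwise on vectors. The Neumann heat semigroup satisfies the classical bounds (see \cite[Chapters 1 and 2]{D})
\begin{equation}\label{heat}
\norm{e^{t\Delta}f}_\infty\leq\norm{f}_\infty\quad(t\geq0),\qquad
\norm{e^{t\Delta}f}_\infty\leq Ct^{-N/4}\norm{f}_2\quad(0<t\leq1).
\end{equation}

\subsection{Well-posedness}
All parabolic systems below carry the homogeneous Neumann condition. As in \cite{LB}, a \emph{solution} is a variational solution with components in
\[
L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')\cap L^\infty(Q_T).
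\]
A solution $Y$ belongs to $C([0,T];L^2(\Omega)^n)$, so that $\norm{Y(t)}_\infty\leq\norm{Y}_\infty$ for every $t\in[0,T]$.

\begin{lem}\label{wp}
Let $G:\R^n\to\R^n$ be globally Lipschitz with $G(0)=0$. For $T\in(0,1]$, $Y_0\in L^\infty(\Omega)^n$ and $S\in L^\infty(Q_T)^n$, the problem
\[
\partial_tY-D\Delta Y=G(Y)+S,\qquad Y(0)=Y_0,
\]
has a unique solution. It satisfies $\norm{Y}_\infty\leq C_G(\norm{Y_0}_\infty+\norm{S}_\infty)$, where $C_G$ depends only on $n$ and on the Lipschitz constant of $G$.
\end{lem}

\begin{proof}
By the $L^2$ theory of the scalar heat equation, the solutions are the bounded functions such that
\[
Y(t)=e^{tD\Delta}Y_0+\int_0^te^{(t-s)D\Delta}\big(G(Y(s))+S(s)\big)\,ds.
\]
Since $D$ is diagonal, \eqref{heat} bounds the norm of $e^{tD\Delta}$ on $L^\infty(\Omega)^n$ by $\sqrt n$. Picard iteration gives existence, and Gronwall's lemma gives uniqueness and the estimate.
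\end{proof}

The same argument shows that \eqref{NLU} has at most one solution, since $R$ is Lipschitz on bounded sets.

\subsection{Invariant quantities}
Set
\[
V:=\operatorname{span}(\varepsilon_1,\dots,\varepsilon_m,\gamma),\qquad
X:=\Big\{Y\in L^\infty(\Omega)^n\ ;\ \int_\Omega Y\in V\Big\}.
\]
The condition $U_0-U^*\in X$ is exactly the \emph{mass condition} of \cite{LB}:
\begin{equation}\label{mass}
\int_\Omega\frac{u_{k,0}-u_k^*}{\gamma_k}=\int_\Omega\frac{u_{l,0}-u_l^*}{\gamma_l}\qquad\text{for all }k,l\in\{m+1,\dots,n\}.
\end{equation}
If $\partial_tY-D\Delta Y$ takes its values in $V$, testing against constants gives $\int_\Omega(Y(t)-Y(0))\in V$. Hence
\begin{equation}\label{inv}
Y(0)\in X\iff Y(t)\in X.
\end{equation}
Applied to $Y=U-U^*$, this shows that \eqref{mass} is necessary for reaching $U^*$.

\section{Truncation and linearization}

Fix $\chi\in C_c^\infty(\R^n)$ equal to $1$ on the closed unit ball, and put
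\[
F(y):=\chi(y)R(U^*+y)\gamma,\qquad A:=F'(0)=\gamma\,\nabla R(U^*)^{\tr}.
\]
The map $F$ is globally Lipschitz and vanishes at $0$. By Taylor's formula,
\begin{equation}\label{taylor}
|F(y)-Ay|\leq C|y|^2\qquad(y\in\R^n).
\end{equation}
We shall compare two systems with the same initial datum and the same control:
\begin{align}
\partial_tY-D\Delta Y&=F(Y)+BH1_\omega,&Y(0)&=Y_0,\label{NL}\tag{NL}\\
\partial_tZ-D\Delta Z&=AZ+BH1_\omega,&Z(0)&=Y_0.\label{L}\tag{L}
\end{align}
Lemma~\ref{wp} and \eqref{inv} apply to both. If $Y_0=U_0-U^*$ and $\norm{Y}_\infty\leq1$, then $U^*+Y$ solves \eqref{NLU}.

The Fourier coefficients $z_k:=\int_\Omega Ze_k\in\R^n$ satisfy
\begin{equation}\label{modes}
z_k'=M_{\lambda_k}z_k+B\int_\omega He_k,\qquad\text{where }M_\lambda:=A-\lambda D.
\end{equation}
With $d:=\min_id_i$ and $\lambda\geq0$, we have $\xi\cdot M_\lambda\xi\leq(|A|-d\lambda)|\xi|^2$. Therefore
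\begin{equation}\label{decay}
|e^{tM_\lambda}|\leq e^{|A|}e^{-d\lambda t}\qquad(0\leq t\leq1).
\end{equation}

\section{Main result}

The hypotheses are those of \cite{LB}.

\begin{ass}\label{A1}
The coefficients $d_{m+1},\dots,d_n$ are pairwise distinct.
\end{ass}

\begin{ass}\label{A2}
One has $\partial_jR(U^*)\neq0$ for some $j\in\{1,\dots,m\}$.
\end{ass}

\begin{theo}\label{main}
Let Assumptions~\ref{A1} and~\ref{A2} hold, and let $T>0$. There is $r>0$ with the following property. If $U_0\in L^\infty(\Omega)^n$ satisfies \eqref{mass} and $\norm{U_0-U^*}_\infty\leq r$, then for some $H\in L^\infty(Q_T)^m$ the system \eqref{NLU} has a solution on $[0,T]$ with $U(T)=U^*$, and
\[
\max\big(\norm{H}_\infty,\norm{U-U^*}_\infty\big)\leq r^{-1}\norm{U_0-U^*}_\infty.
\]
For $T\leq1$ one can take $r=e^{-C/T}$.
\end{theo}

This is \cite[Theorem 4.2]{LB}, with estimates of the radius and of the cost added. The other main statement of that paper, \cite[Theorem 4.1]{LB}, is the same result written in the cascade unknowns.

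\section{Linear control of the low frequencies in $L^\infty$}

This section proves the only controllability property of \eqref{L} that we need.

\begin{prop}\label{low}
For every $\mu\geq1$ and $Y_0\in X$, there is $H\in L^\infty(Q_1)^m$, vanishing for $t\geq1/\mu$, such that $\norm{H}_\infty\leq e^{C\mu}\norm{Y_0}_\infty$ and the solution of \eqref{L} satisfies $\Pi_\mu Z(1/\mu)=0$.
\end{prop}

\subsection{Control of one mode}
Let $K_\lambda:=(B,M_\lambda B,\dots,M_\lambda^{n-1}B)$ be the Kalman matrix and $W_\lambda$ its range. By the Cayley--Hamilton theorem, $W_\lambda$ is invariant under $M_\lambda$.

\begin{lem}\label{kalman}
We have $V\subset W_0$, and $W_\lambda=\R^n$ for every $\lambda>0$.
\end{lem}

\begin{proof}
Let $\lambda\geq0$. The space $W_\lambda$ contains $\varepsilon_j$ and $M_\lambda\varepsilon_j+\lambda d_j\varepsilon_j=\partial_jR(U^*)\gamma$ for all $j\leq m$. By Assumption~\ref{A2}, it contains $\gamma$, hence $V$.

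As the range of $A$ is $\R\gamma$, the space $W_\lambda$ is then invariant under $A$, and so under $\lambda D=A-M_\lambda$. For $\lambda>0$, it thus contains $p(D)\gamma=\sum_lp(d_l)\gamma_l\varepsilon_l$ for every polynomial $p$. Given $i>m$, Assumption~\ref{A1} lets us choose $p$ with $p(d_i)=1/\gamma_i$ and $p(d_l)=0$ for $l>m$, $l\neq i$. Since $\varepsilon_1,\dots,\varepsilon_m\in W_\lambda$, we get $\varepsilon_i\in W_\lambda$.
\end{proof}

\begin{lem}\label{ode}
Let $\mu\geq1$, $\lambda_k\leq\mu^2$ and $\xi\in W_{\lambda_k}$. There is $v\in C_c^\infty((0,1/\mu);\R^m)$ with $|v|\leq e^{C\mu}|\xi|$ such that the solution of $z'=M_{\lambda_k}z+Bv$, $z(0)=\xi$, vanishes at time $1/\mu$.
\end{lem}

\begin{proof}
Write $M=M_{\lambda_k}$. We choose $m\times n$ matrices $L_0,\dots,L_{n-1}$ such that
\begin{equation}\label{rightinv}
\sum_{j=0}^{n-1}M^jBL_j\eta=\eta\qquad(\eta\in W_{\lambda_k}).
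\end{equation}
For $k=0$, any fixed choice will do. For $k\geq1$, we take the blocks of $K_\lambda^{\tr}(K_\lambda K_\lambda^{\tr})^{-1}$ at $\lambda=\lambda_k$. By Lemma~\ref{kalman}, this is a rational function of $\lambda$ without poles in $[\lambda_1,+\infty)$, so it grows at most polynomially there. In both cases $|L_j|\leq C\mu^C$.

Fix $\theta\in C_c^\infty(0,1)$ of integral $1$. Following \cite[Section 1.3]{C}, set
\[
g(t):=\mu\,\theta(\mu t)\,e^{tM}\xi\in W_{\lambda_k},\qquad
v:=-\sum_{j=0}^{n-1}L_j\,g^{(j)}.
\]
From $|M|\leq C\mu^2$ and \eqref{decay}, we get $|g^{(j)}|\leq C\mu^{2j+1}|\xi|$, and the bound on $v$ follows. Integrating by parts $j$ times in the $j$-th term and using \eqref{rightinv}, we find
\[
\int_0^{1/\mu}e^{-tM}Bv\,dt
=-\int_0^{1/\mu}e^{-tM}\sum_{j=0}^{n-1}M^jBL_jg\,dt
=-\int_0^{1/\mu}e^{-tM}g\,dt=-\xi.
\]
By Duhamel's formula, this means that $z(1/\mu)=0$.
\end{proof}

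\subsection{Localization of the control}

\begin{theo}[Spectral inequality]\label{spectral}
There is $C>0$ such that $\norm{\varphi}_2\leq e^{C\mu}\norm{\varphi}_{L^2(\omega)}$ for all $\mu\geq1$ and $\varphi\in E_\mu$.
\end{theo}

See \cite[Theorem 14.6]{JL}. The version of Nicolas Burq and Iván Moyano \cite[Theorem 1]{BM} explicitly covers the Neumann condition on $W^{2,\infty}$ domains, hence on $C^2$ domains.

Every $\varphi\in E_\mu$ can be written as $e^{\mu^{-2}\Delta}\psi$ with $\norm{\psi}_2\leq e\norm{\varphi}_2$. So \eqref{heat} gives $\norm{\varphi}_\infty\leq C\mu^{N/2}\norm{\varphi}_2$, and there is a constant $\kappa>0$ such that
\begin{equation}\label{spec}
\norm{\varphi}_\infty\leq e^{\kappa\mu}\norm{\varphi}_{L^2(\omega)}\qquad(\mu\geq1,\ \varphi\in E_\mu).
\end{equation}
Summing squares extends \eqref{spec} to vectors with components in $E_\mu$.

\begin{proof}[Proof of Proposition~\ref{low}]
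Let $\xi_k:=\int_\Omega Y_0e_k$. Since $Y_0\in X$, we have $\xi_0\in V$, so $\xi_k\in W_{\lambda_k}$ for all $k$ by Lemma~\ref{kalman}. For $\lambda_k\leq\mu^2$, let $v_k$ be the control that Lemma~\ref{ode} associates with $\xi_k$. By Parseval's identity,
\[
w(t):=\sum_{\lambda_k\leq\mu^2}v_k(t)e_k\qquad\text{satisfies}\qquad\norm{w(t)}_2\leq e^{C\mu}\norm{Y_0}_2.
\]
Define $\Gamma\varphi:=\Pi_\mu(1_\omega\varphi)$ on the finite-dimensional space $(E_\mu)^m$. By \eqref{spec},
\[
e^{-2\kappa\mu}\norm{\varphi}_\infty^2\leq\int_\omega|\varphi|^2=\int_\Omega\Gamma\varphi\cdot\varphi\leq|\Omega|^{1/2}\norm{\Gamma\varphi}_2\norm{\varphi}_\infty.
\]
Hence $\Gamma$ is invertible, and $H(t):=\Gamma^{-1}w(t)$ satisfies $\norm{H}_\infty\leq e^{C\mu}\norm{Y_0}_\infty$. For $\lambda_k\leq\mu^2$ we have $\int_\omega H(t)e_k=v_k(t)$, so $z_k(1/\mu)=0$ by \eqref{modes}.
\end{proof}

\section{The Lebeau--Robbiano method for the nonlinear system}

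\subsection{One step}

\begin{prop}\label{step}
There are constants $a>1$ and $b>0$ with the following property. Let $\mu\geq a$, and let $Y_0\in X$ satisfy $\delta:=\norm{Y_0}_\infty\leq e^{-2b\mu}$. Then there is $H\in L^\infty(Q_{a/\mu})^m$ such that the solution of \eqref{NL} on $[0,a/\mu]$ satisfies
\[
\max\big(\norm{H}_\infty,\norm{Y}_\infty\big)\leq e^{b\mu}\delta,\qquad
\norm{Y(a/\mu)}_\infty\leq e^{-b\mu}\delta.
\]
\end{prop}

\begin{proof}
For any $\mu\geq1$ and $Y_0\in X$, take $H$ from Proposition~\ref{low}, and let $Y$ and $Z$ solve \eqref{NL} and \eqref{L} on $[0,1]$.

\textbf{Step 1: The nonlinear error and the choice of $b$.}
By Lemma~\ref{wp}, $Y$ and $Z$ are bounded by $e^{C\mu}\delta$. Their difference vanishes at $t=0$ and solves
\[
(\partial_t-D\Delta)(Y-Z)=A(Y-Z)+\big(F(Y)-AY\big).
\]
So Lemma~\ref{wp} and \eqref{taylor} give $\norm{Y-Z}_\infty\leq C\norm{Y}_\infty^2$. We can therefore fix $b>0$, independent of $\mu$ and $Y_0$, such that on $Q_1$
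\begin{equation}\label{b}
\max\big(\norm{H}_\infty,\norm{Y}_\infty,\norm{Z}_\infty\big)\leq e^{b\mu}\delta,\qquad
\norm{Y-Z}_\infty\leq\tfrac12e^{b\mu}\delta^2.
\end{equation}

\textbf{Step 2: Dissipation and the choice of $a$.}
Set
\[
c:=|A|+|\Omega|^{1/2}+2\kappa+2b,\qquad a:=1+\frac{c+2}{d},
\]
and assume $\mu\geq a$, so that $a/\mu\leq1$. After time $1/\mu$ the control is zero, so $\Pi_\mu Z$ remains zero. Thus, in $L^2(\Omega)^n$,
\[
Z(a/\mu)=\sum_{j\geq1}Z_j,\qquad Z_j:=(\Pi_{(j+1)\mu}-\Pi_{j\mu})Z(a/\mu).
\]
The modes in $Z_j$ have $\lambda_k>j^2\mu^2$ and have evolved freely for a time $(a-1)/\mu$. By \eqref{decay} and \eqref{b},
\[
\norm{Z_j}_2\leq e^{|A|}\,e^{-(c+2)j^2\mu}\,|\Omega|^{1/2}e^{b\mu}\delta.
\]
Now apply \eqref{spec} with cutoff $2j\mu\geq(j+1)\mu$. Since $j,\mu\geq1$, the definition of $c$ gives
\[
\norm{Z_j}_\infty\leq e^{2\kappa j\mu}\norm{Z_j}_2
\leq e^{cj\mu-(c+2)j^2\mu}\,e^{-b\mu}\delta\leq e^{-2j}e^{-b\mu}\delta.
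\]
Summing over $j$ yields $\norm{Z(a/\mu)}_\infty\leq\frac12e^{-b\mu}\delta$. With \eqref{b} and $\delta\leq e^{-2b\mu}$, we conclude that
\[
\norm{Y(a/\mu)}_\infty\leq\tfrac12e^{-b\mu}\delta+\tfrac12e^{b\mu}\delta^2\leq e^{-b\mu}\delta.\qedhere
\]
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $T\leq1$, because the zero control keeps the state at $U^*$ once it is there. Set
\[
\mu_j:=\frac{3a}{T}\Big(\frac32\Big)^j,\qquad t_0:=0,\qquad t_{j+1}:=t_j+\frac{a}{\mu_j},\qquad r:=e^{-2b\mu_0}=e^{-6ab/T}.
\]
Then $\mu_j\geq a$ and $t_j\to T$. Let $Y_0:=U_0-U^*\in X$ and $\rho:=\norm{Y_0}_\infty/r\leq1$. We define $H$ on the successive intervals $(t_j,t_{j+1})$ so that the solution of \eqref{NL} satisfies
\begin{equation}\label{ind}
Y(t_j)\in X,\qquad\norm{Y(t_j)}_\infty\leq\rho\,e^{-2b\mu_j}.
\end{equation}
This holds for $j=0$. If it holds for $j$, we use on $(t_j,t_{j+1})$ the control of Proposition~\ref{step} for $\mu=\mu_j$ and the datum $Y(t_j)$, translated in time. Then $Y(t_{j+1})\in X$ by \eqref{inv}, and
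\[
\norm{Y(t_{j+1})}_\infty\leq\rho\,e^{-3b\mu_j}=\rho\,e^{-2b\mu_{j+1}}.
\]
Moreover, $|H|$ and $|Y|$ are at most $\rho e^{-b\mu_j}\leq\rho$ on $(t_j,t_{j+1})\times\Omega$.

The resulting control belongs to $L^\infty(Q_T)^m$. By Lemma~\ref{wp}, it defines a solution $Y\in C([0,T];L^2(\Omega)^n)$ of \eqref{NL}, which by uniqueness agrees with the pieces just constructed. Letting $j\to\infty$ in \eqref{ind} gives $Y(T)=0$. Finally, $\max(\norm{H}_\infty,\norm{Y}_\infty)\leq\rho\leq1$. So the truncation is inactive, and $U:=U^*+Y$ solves \eqref{NLU} with the stated bounds.
\end{proof}

\section{Comments}

\subsection{Other semilinearities}
The mass action structure was used only in \eqref{inv} and Lemma~\ref{kalman}. Let $B$ be any $n\times m$ matrix, let $F$ be any $C^2$ map defined near $0$ with $F(0)=0$, and put $A=F'(0)$. Suppose that $F$ takes its values in $W_0$ and that $W_{\lambda_k}=\R^n$ for all $k\geq1$. Then the same proof, with $V:=W_0$, shows that \eqref{NL} is locally null-controllable in $X$. The bound on $L_j$ in Lemma~\ref{ode} persists because the polynomial $\det(K_\lambda K_\lambda^{\tr})$ is positive at the points $\lambda_k$, $k\geq1$, which tend to infinity. It is therefore bounded away from zero on them.

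\subsection{Measurable control sets}
The openness of $\omega$ was used only through Theorem~\ref{spectral}. By \cite[Theorem 1]{BM}, that inequality holds for every measurable $\omega\subset\Omega$ of positive measure. Hence so does Theorem~\ref{main}.

\subsection{Degenerate cases}
If Assumption~\ref{A2} fails, then $W_\lambda=\operatorname{span}(\varepsilon_1,\dots,\varepsilon_m)$ for all $\lambda$, and the argument does not apply. Linearizing along a nonconstant trajectory produces coefficients that depend on $x$ and couple the modes. We do not address the open problem on such systems raised in \cite[Section 9.2]{LB}.

\end{document}
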